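\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lemma*}{Lemma}

\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ra}{\rightarrow}
\newcommand{\fat}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}

\title{A Short Proof of the $RO(G)$-Graded Serre Spectral Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kronholm's $RO(G)$-graded Serre spectral sequence for a finite group
$G$ is constructed by elementary homological algebra.  The cellular
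cochains of the fibers form a complex of coinduced coefficient systems
on the base, and the spectral sequence is that of the resulting double
complex.  The construction uses no homotopy colimits and requires no
formula for a cellular differential.  It also gives strong convergence
and the multiplicative structure.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

In \cite{LMM}, Lewis, May, and McClure showed that the equivariant
cohomology of Bredon \cite{Bredon} can be graded on $RO(G)$ when its
coefficients form a Mackey functor.  A Serre spectral sequence for the
integer graded theory was found by Moerdijk and Svensson \cite{MS}.
It has a sheaf-theoretic version, under further hypotheses on the
spaces \cite{Honkasalo}, and a simplicial version \cite{MuSen}.  The
extension to the $RO(G)$-graded theory is due to Kronholm
\cite[Theorem 3.1]{Kronholm}.  The purpose of this paper is to give a
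simpler proof of his theorem, which appears below as Theorem
\ref{thm:ss}.

\begin{thm*}
Let $G$ be a finite group, $f\colon E\ra X$ a $G$-fibration, $M$ a
Mackey functor, and $V\in RO(G)$.  There is a natural, strongly
convergent spectral sequence
\[E_2^{p,q}=H^{p,0}(X;\cH^{V+q}(f;M))\Rightarrow H^{V+p+q}(E;M).\]
\end{thm*}

No finiteness or connectivity is assumed of $X$ or $E$.  The bigraded
statement for $G=\Z/2$, with abutment $H^{p+q,r}(E;M)$, is the case
$V=r(\mathrm{sgn}-1)$.

The proof in \cite{Kronholm} shows that $E$ is weakly equivalent to
the homotopy colimit of its pullbacks $\sigma^*E$ over the equivariant
simplices $\sigma$ of $X$.  This rests on equivariant forms of the
decomposition theorems of \cite{Dugger}.  The spectral sequence of a
homotopy colimit is then applied.  One could instead follow the
classical route and filter by the skeleta of the base, as is done
without a group action in \cite[Section 20.4]{MaySig} and
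\cite[Section 6]{Lahtinen}.  That requires replacing the base by a
cell complex, computing $E_1$ by excision, and identifying $d_1$ with
a twisted cellular coboundary.

These steps can be avoided by one observation.  Whatever $V$ is, each
group in the cellular cochain complex computing $H^{V+*}$ is the value
of $M$ on a $G$-set of cells.  The complications of the
$RO(G)$-grading, transfers included, lie in the differential, and the
differential plays no part in deciding whether the terms of a complex
are acyclic.  As $\sigma$ varies, the cochain groups of the pullbacks
are coinduced from $G$-sets.  They are acyclic because a $G$-set is a
disjoint union of orbits.  The theorem then follows by reading a
double complex in its two directions.

Several ingredients are borrowed.  The general pattern is that of the
Leray spectral sequence as a hypercohomology spectral sequence
\cite{Tohoku}, and a double complex construction of the ordinary Serre
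spectral sequence was given by Dress \cite{Dress}.  The use of
homological algebra over the category of equivariant simplices is due
to Moerdijk and Svensson, whose treatment of $V=0$ is the closest in
spirit to this one.  The replacement of $\sigma^*E$ by a simplicial
pullback occurs in the proof of \cite[Lemma 4.4]{Kronholm}, and the
bijection used in Lemma \ref{lemma:acyclic} below also underlies the
initial objects in that proof.  Cellular cochains of virtual
representation spheres are a familiar tool for calculation; see
\cite[Section 3]{HHR} and \cite[Section 7]{Geo}.  The contribution
here is to combine these cochains with the argument of Shapiro's
lemma, so that no homotopical decomposition of $E$ is needed.  Unlike
the homotopy colimit method, this uses the fact that the cohomology
theory in the theorem is ordinary.

Section \ref{sec:prelims} fixes notation and states the standard facts
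that are used.  Section \ref{sec:SS} proves the theorem, followed by
its multiplicative and $1$-connected forms.  The acyclicity lemma is
proved in Section \ref{sec:homological}, where it is also used to
describe the $E_2$ term by singular cochains.  No result of
\cite{Kronholm} or \cite{MS} is assumed.

\section{Preliminaries}
\label{sec:prelims}

Throughout, $G$ is a finite group.  A map of $G$-spaces or of
simplicial $G$-sets is a weak equivalence if it is one on the
$K$-fixed sets for all $K\leq G$.  Of a $G$-fibration $f$ we require
only that each $f^K$ be a Serre fibration.

The objects of the category $\Delta_G(X)$ are the $G$-maps
$\sigma\colon G/H\times\Delta^m\ra X$.  A morphism $\tau\ra\sigma$
consists of a map of orbits $\varphi$ and a simplicial operator
$\alpha$ with $\tau=\sigma\circ(\varphi\times\alpha)$.  Functors
$\cA\colon\Delta_G(X)^{\op}\ra\Ab$ are called coefficient systems on
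$X$.  As in \cite{MS}, Bredon cohomology with such coefficients is the
cohomology of this category:
\[H^{p,0}(X;\cA)={\lim}^p\,\cA.\]
The derived functors ${\lim}^p$ are computed by the usual complex
\[B^p(\cA)=\prod_{\sigma_0\ra\cdots\ra\sigma_p}\cA(\sigma_0),\]
whose differential $\partial$ is the alternating sum over the faces of
a chain \cite[Appendix II]{GZ}.  Each $B^p$ is an exact functor.  The
coefficient system in the theorem is
\[\cH^{V+q}(f;M)(\sigma)=H^{V+q}(\sigma^*E;M).\]

For a $G$-set $T$, let $\cO(T)$ be the category of orbits $G/K\ra T$
over $T$.  A functor $N\colon\cO(T)^{\op}\ra\Ab$ can be evaluated on
any $G$-set $U$ over $T$:
\begin{equation}
\label{eq:orbits}
N(U):=\lim_{\cO(U)^{\op}}N\;\cong\prod_{[z]\in U/G}N(G/G_z\ra T).
\end{equation}
The isomorphism holds because $\cO(U)$ has one component for each
orbit of $U$, with that orbit as a terminal object.  In particular,
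$N(U)$ \emph{is an exact functor of $N$}.  A Mackey functor $M$ gives
such an $N$ for every $T$ by means of its restriction maps, and
$M(U)=H^0(U;M)$.

Write $SX$ for the singular complex of $X$, a simplicial $G$-set.  For
a simplicial $G$-set $Y$, write $\fat{Y}$ for the realization formed
using only the face maps.  This is a $G$-CW complex whose $G$-set of
$i$-cells is $Y_i$.  Both constructions commute with fixed sets.  The
main theorem uses the following three facts from topology.

\begin{enumerate}
\item[(A)] The functor $\fat{-}$ preserves weak equivalences, and the
natural map $\fat{SX}\ra X$ is a weak equivalence.  (See
\cite[Appendix A]{Segal} for the comparison with the usual
realization.)

\item[(B)] The pullback of a weak equivalence of simplicial sets along
a Kan fibration is a weak equivalence \cite[Section 13.1]{Hirschhorn}.

\item[(C)] The integer graded cohomology $H^*(Z;M)$ of a $G$-CW
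spectrum $Z$ is computed, naturally in $M$ and in cellular maps, by the
cellular cochain complex $C^*(Z;M)$.  Its $n$th term is the value of
$M$ on the $G$-set of $n$-cells of $Z$ \cite[Chapter XIII]{Alaska}.
\end{enumerate}

Finally, recall how the $RO(G)$-grading arises \cite{LMM,Alaska}.  For
$V=V_0-V_1$, the spectrum $S^{-V}$ is the smash product of $S^{V_1}$
with the dual of $S^{V_0}$.  Representation spheres are finite $G$-CW
complexes and the orbits of a finite group are self-dual, so $S^{-V}$
is equivalent to a finite $G$-CW spectrum $D$.  For a $G$-CW complex
$P$ one has
\[H^{V+q}(P;M)=H^q(P_+\wedge D;M),\]
and the cells of $P_+\wedge D$ are the products of the cells of $P$
and of $D$.  The theory is extended to all $G$-spaces by CW
approximation, so it inverts weak equivalences.

\section{Construction of the Spectral Sequence}
\label{sec:SS}

Fix $V$, $M$, and $D$ as above, and let $D_j$ be the $G$-set of
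$j$-cells of $D$.  For a simplicial $G$-set $Y$, put
$C(Y)=C^*(\fat{Y}_+\wedge D;M)$.  By (C),
\begin{equation}
\label{eq:cochains}
H^qC(Y)=H^{V+q}(\fat{Y};M),\qquad
C^q(Y)=\bigoplus_{j\leq q}M(Y_{q-j}\times D_j).
\end{equation}
Both identifications are natural in $Y$; for the second, note that a
simplicial map carries the characteristic map of each cell of
$\fat{Y}$ to the characteristic map of a cell.  The sum is finite, and
it is zero when $q$ is less than the lowest dimension $a$ of a cell of
$D$.  Nothing more about $C(Y)$ is needed for the main theorem.

A simplex $\sigma\colon G/H\times\Delta^m\ra X$ corresponds to a
simplicial $G$-map from $\Delta_\sigma=G/H\times\Delta[m]$ to $SX$.
For a simplicial $G$-set $Y$ over $SX$, or a $G$-set $T$ over $S_iX$,
put
\[\sigma^*Y=\Delta_\sigma\times_{SX}Y,\qquad
\sigma^*T=(\Delta_\sigma)_i\times_{S_iX}T.\]
These are functors of $\sigma$.  The following is a case of Lemma
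\ref{lemma:acyclic}, which is deduced directly from \eqref{eq:orbits}
in the next section.

\begin{lemma*}
For any $G$-set $T$ over $S_iX$, the coefficient system
$\sigma\mapsto M(\sigma^*T)$ has ${\lim}^p=0$ for $p>0$, and the
projections $\sigma^*T\ra T$ identify its limit with $M(T)$.
\end{lemma*}

\begin{thm}
\label{thm:ss}
Let $f\colon E\ra X$ be a $G$-fibration, $M$ a Mackey functor, and
$V\in RO(G)$.  There is a spectral sequence
\[E_2^{p,q}(M,V)=H^{p,0}(X;\cH^{V+q}(f;M))\Rightarrow H^{V+p+q}(E;M),\]
natural in $f$ and $M$.  It converges strongly, with a finite
filtration in each degree.
\end{thm}

\begin{proof}
Define a complex $\cC$ of coefficient systems on $X$ by
$\cC(\sigma)=C(\sigma^*(SE))$, and call its differential $d$.  Form
the double complex $B^{p,q}=B^p(\cC^q)$, with total differential
$\partial+(-1)^pd$.  It vanishes unless $p\geq0$ and $q\geq a$, so the
filtration by $p$ is finite in each total degree.  Since $B^p$ is
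exact, this filtration gives a strongly convergent spectral sequence
\[E_2^{p,q}=H^{p,0}(X;H^q\cC)\Rightarrow H^{p+q}(\Tot B).\]

First consider the abutment.  By \eqref{eq:cochains}, $\cC^q$ is the
finite sum of the systems $\sigma\mapsto M(\sigma^*T)$ for the
$G$-sets $T=S_{q-j}E\times D_j$ over $S_{q-j}X$.  The lemma therefore
says that each augmented row
\[0\ra C^q(SE)\ra B^{0,q}\ra B^{1,q}\ra\cdots\]
is exact.  The augmentation commutes with $d$, being induced by the
simplicial maps $\sigma^*(SE)\ra SE$.  Hence $C(SE)\ra\Tot B$ is a
quasi-isomorphism, and $H^n(\Tot B)\cong H^{V+n}(E;M)$ by
\eqref{eq:cochains} and (A).

Next consider the coefficients.  The functor $S$ preserves pullbacks,
so the natural map $\sigma^*(SE)\ra S(\sigma^*E)$ is the pullback of
the weak equivalence $\Delta_\sigma\ra S(G/H\times\Delta^m)$ along
$S(\sigma^*E)\ra S(G/H\times\Delta^m)$.  The latter map is a Kan
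fibration on each fixed set, because $f$ is a $G$-fibration.  By (B)
and (A), $\fat{\sigma^*(SE)}\ra\sigma^*E$ is a weak equivalence,
natural in $\sigma$.  Thus $H^q\cC\cong\cH^{V+q}(f;M)$.

A map of fibrations from $E'\ra X'$ to $E\ra X$, covering
$h\colon X'\ra X$, gives a functor $\sigma\mapsto h\sigma$ and natural
maps $\sigma^*(SE')\ra(h\sigma)^*(SE)$.  These induce a map of double
complexes compatible with both identifications, as does a map of
Mackey functors.  This proves naturality.
\end{proof}

\begin{rmk}
\label{rmk:model}
A cellular equivalence between two choices of $D$ induces a map of
double complexes that is an isomorphism on $E_1$.  So any finite model
of $S^{-V}$ may be used.
\end{rmk}

Products can be read off from the same double complex.  Here we also
use the cellular description of the external product: for $G$-CW
spectra $Z$ and $Z'$, it is induced by the natural chain map
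\[C^*(Z;M)\otimes C^*(Z';M')\ra C^*(Z\wedge Z';M\Box M')\]
that multiplies cochains on product cells, where $\Box$ is the box
product of Mackey functors.

\begin{thm}
\label{thm:pairing}
The spectral sequences of Theorem \ref{thm:ss} admit natural pairings
\[E_r^{p,q}(M,V)\otimes E_r^{p',q'}(M',V')\ra
E_r^{p+p',q+q'}(M\Box M',V+V')\]
which converge to the cup product of $E$.  On $E_2$ the pairing is
$(-1)^{p'q}$ times the cup product of $X$, with the coefficient
systems paired by the cup products of the spaces $\sigma^*E$.
\end{thm}

\begin{proof}
We use the usual geometric form of the Alexander--Whitney diagonal.
Write $\Delta^n=\{0\leq t_1\leq\cdots\leq t_n\leq1\}$.  A continuous
nondecreasing self-map of $[0,1]$ fixing the endpoints acts on each
$\Delta^n$ coordinatewise and commutes with the face inclusions.  It
therefore gives a natural $G$-map $\fat{Y}\ra\fat{Y}$, homotopic to
the identity by linear interpolation.  Apply this to
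$\lambda(t)=\min(2t,1)$ and $\lambda'(t)=\max(2t-1,0)$.  A point of
$\Delta^n$ lies in the $k$-skeleton exactly when its coordinates take
at most $k$ values in $(0,1)$, and for each $t$ at most one of
$\lambda(t)$ and $\lambda'(t)$ lies in $(0,1)$.  So
$(\lambda,\lambda')\colon\fat{Y}\ra\fat{Y}\times\fat{Y}$ is a natural
cellular approximation to the diagonal.

Let $D'$ be the model for $S^{-V'}$, and use $D\wedge D'$ for
$S^{-V-V'}$, as Remark \ref{rmk:model} permits.  Let $C$, $C'$, and
$C''$ be the three cochain functors.  The external product followed by
$(\lambda,\lambda')^*$ is a natural chain map
$\mu\colon C(Y)\otimes C'(Y)\ra C''(Y)$ inducing the cup product.  For
elements $b$ and $b'$ of the first two double complexes, of bidegrees
$(p,q)$ and $(p',q')$, set
\[(bb')(\sigma_0\ra\cdots\ra\sigma_{p+p'})=(-1)^{p'q}\,
\mu\bigl(b(\sigma_0\ra\cdots\ra\sigma_p)\otimes
\rho^*b'(\sigma_p\ra\cdots\ra\sigma_{p+p'})\bigr),\]
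where $\rho\colon\sigma_0\ra\sigma_p$ is the composite.  Without the
sign, this is the formula defining the cup product in the cohomology
of a category.  With the sign, it satisfies the Leibniz rule for
$\partial+(-1)^pd$.  It adds filtration degrees, so it pairs the
spectral sequences and has the stated form on $E_2$.  Under the
augmentations it restricts to $\mu$ for $Y=SE$, which identifies the
pairing of abutments.
\end{proof}

Call a coefficient system \emph{local} if it inverts all morphisms of
the form $(\id,\alpha)$.  This includes the systems that factor
through the equivariant fundamental groupoid.  It also includes
$\cH^{V+q}(f;M)$, by (B) applied to singular complexes, since
$\id\times\alpha$ is a weak equivalence.  Call $X$ equivariantly
$1$-connected if every $X^H$ is nonempty and simply connected.  For
$x\in X^G$, let $x_H\colon G/H\times\Delta^0\ra X$ be the constant map
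at $x$.  The next two statements are obtained as in
\cite[Section 3]{Kronholm}, and are included for completeness.

\begin{lemma}
\label{lemma:local}
If $X$ is equivariantly $1$-connected, each local system $\cA$ on $X$
is isomorphic to the one pulled back from the functor
$G/H\mapsto\cA(x_H)$ on orbits.
\end{lemma}

\begin{proof}
The simplices with orbit $G/H$ and the morphisms $(\id,\alpha)$ form
the category of singular simplices of $X^H$.  Its nerve is weakly
equivalent to $X^H$ \cite[Section 18.9]{Hirschhorn}, hence simply
connected.  So there are zigzags in this category from any $\sigma$ to
$x_H$, and all induce the same isomorphism $\cA(\sigma)\cong\cA(x_H)$.
By uniqueness, these isomorphisms respect the morphisms
$(\id,\alpha)$.  They respect the morphisms $(\varphi,\id)$ because
precomposition with $\varphi\colon G/K\ra G/H$ turns a zigzag ending
at $x_H$ into one ending at $x_K$, joined to it by a commutative
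ladder.  Every morphism is a composite of these two kinds.
\end{proof}

\begin{thm}
\label{thm:localss}
Suppose in Theorem \ref{thm:ss} that $X$ is equivariantly
$1$-connected, and let $F$ be the fiber over $x\in X^G$.  Then
$E_2^{p,q}=H^{p,0}(X;\underline{H}^{V+q}(F;M))$, where
$\underline{H}^{V+q}(F;M)(G/H)=H^{V+q}(G/H\times F;M)$.
\end{thm}

\begin{proof}
Apply Lemma \ref{lemma:local}, noting that $x_H^*E=G/H\times F$
naturally in $G/H$.
\end{proof}

\section{Homological Considerations}
\label{sec:homological}

It remains to prove the acyclicity lemma.  Let $T$ be a $G$-set over
$S_iX$.  An orbit $t\colon G/K\ra T$ determines a map $G/K\ra S_iX$,
that is, an equivariant simplex $u(t)\colon G/K\times\Delta^i\ra X$.
This defines a functor
\[u\colon\cO(T)\ra\Delta_G(X).\]

\begin{lemma}
\label{lemma:acyclic}
For any $N\colon\cO(T)^{\op}\ra\Ab$, the coefficient system
$\sigma\mapsto N(\sigma^*T)$ has ${\lim}^p=0$ for $p>0$, and the
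projections $\sigma^*T\ra T$ identify its limit with $N(T)$.
\end{lemma}

\begin{proof}
A $G$-map $G/K\ra(\Delta_\sigma)_i=G/H\times\Delta[m]_i$ is a pair
$(\varphi,\alpha)$ consisting of a map of orbits and a simplicial
operator.  So a $G$-map $G/K\ra\sigma^*T$ is the same thing as an
orbit $t\colon G/K\ra T$ together with a morphism $u(t)\ra\sigma$.  In
other words, $\cO(\sigma^*T)$ is the comma category
$u\downarrow\sigma$.  The right Kan extension $u_*$, which is right
adjoint to restriction along $u$, is therefore given by
\[(u_*N)(\sigma)=\lim_{(u\downarrow\sigma)^{\op}}N=N(\sigma^*T).\]
Since restriction preserves constant functors, adjointness shows that
the canonical map $N(T)=\lim N\ra\lim u_*N$ is an isomorphism.

The functor $u_*$ is exact by \eqref{eq:orbits}, and it preserves
injectives because its left adjoint is exact.  Hence an injective
resolution $I^*$ of $N$ gives an injective resolution $u_*I^*$ of
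$u_*N$, and
\[{\lim}^p\,u_*N=H^p(\lim u_*I^*)=H^p(I^*(T)).\]
This vanishes for $p>0$, again by \eqref{eq:orbits}.
\end{proof}

The proofs of the results of Section \ref{sec:SS} are now complete.
Some readers will prefer to define Bredon cohomology by singular
cochains.  The agreement of the two definitions is known
\cite{MS,MP}, and it also follows from the lemma.

Let $\cA$ be a local system on $X$ and $Y$ a simplicial $G$-set over
$SX$.  Put $L^i(Y)=(\cA\circ u)(Y_i)$.  An element $c$ of this group
assigns to each $y\colon G/K\ra Y_i$ an element $c(y)\in\cA(u(y))$,
compatibly with maps of orbits.  With the coboundary
\[(\delta c)(y)=\sum_k(-1)^k\cA(\id,d^k)^{-1}c(d_ky),\]
$L(Y)$ is a cochain complex, natural in $Y$.  The complex $L(SX)$ is
the Bredon--Illman singular cochain complex of $X$ with local
coefficients $\cA$.  When $\cA$ is pulled back from the orbit
category, it is the ordinary singular Bredon complex.

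\begin{prop}
\label{prop:singular}
For a local system $\cA$ there is a natural isomorphism
$H^{p,0}(X;\cA)\cong H^pL(SX)$.
\end{prop}

\begin{proof}
The orbits of $(\Delta_\sigma)_i$ are indexed by the operators
$\alpha\in\Delta[m]_i$.  The isomorphisms $\cA(\id,\alpha)$ thus
identify $L(\Delta_\sigma)$ with the cochain complex of the
contractible simplicial set $\Delta[m]$ with coefficients in the group
$\cA(\sigma)$.  It follows that $\sigma\mapsto L(\Delta_\sigma)$ is a
resolution of $\cA$, with augmentation sending $s\in\cA(\sigma)$ to
the cochain $(\varphi,\alpha)\mapsto\cA(\varphi,\alpha)s$.  By Lemma
\ref{lemma:acyclic} with $T=S_iX$ and $N=\cA\circ u$, the terms of
this resolution are acyclic and its limit is $L(SX)$.  Hence $L(SX)$
computes ${\lim}^p\,\cA$.
\end{proof}

\end{document}
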